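\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Py}{\mathcal{P}}
\newcommand{\PyQ}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pat}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
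\newcommand{\conc}{d_{\mathrm{conc}}}
\newcommand{\prok}{d_{\mathrm{P}}}
\newcommand{\Lip}{\mathcal{L}ip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Weak convergence of metric transformed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazukawa determined the sequences of metric transformations in one variable that preserve weak convergence of metric measure spaces to pyramids. We solve this problem in any number of variables, where the transformations include the $l_p$-products. We give a necessary and sufficient condition when one limit is an arbitrary pyramid and the others are concentrated, and we show that no sequence of transformations works when two limits are arbitrary. In particular, the $l_p$-product of pyramids is not even separately continuous. We also characterize the sequences that can be multiplied with every weakly convergent sequence, and prove that spheres and projective spaces at the critical scale are among them.
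\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gromov's theory of metric measure spaces \cite[Chapter $3\frac12_+$]{G} (see also \cite{S}) turns the concentration of measure phenomenon into a notion of convergence. The set $\X$ of isomorphism classes of metric measure spaces (mm-spaces) carries the box distance $\square$ and the observable distance $\conc$, and $(\X,\conc)$ is compactified by the space $\Pi$ of pyramids with the weak topology. The pyramids that come from the $\conc$-completion of $\X$ are called \emph{concentrated}. They include all mm-spaces and also infinite-dimensional objects such as $\prod_n S^n(1)$; see \cite{GSV} for more examples. The infinite-dimensional Gaussian space, which is the weak limit of the spheres $S^n(\sqrt n)$, is not concentrated.

Weak limits are hard to compute directly, so one wants to know which operations commute with them. We study the following family of operations. Let $\F^N$ be the set of continuous functions $F\colon[0,\infty)^N\to[0,\infty)$ that are \emph{metric preserving}: for any metric spaces $X^1,\dots,X^N$, the composition of $F$ with
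\[
\bd(x,x'):=\bigl(d_{X^1}(x_1,x_1'),\dots,d_{X^N}(x_N,x_N')\bigr)
\]
is a metric on $\prod_iX^i$. We order vectors coordinatewise and call $F$ \emph{isotone} if $s\le s'$ implies $F(s)\le F(s')$.

\begin{dfn}
For $F\in\F^N$ and mm-spaces $\bX=(X^1,\dots,X^N)$, put
\[
F(\bX):=\Bigl(\prod_iX^i,\ F\circ\bd,\ \bigotimes_i m_{X^i}\Bigr).
\]
If $F$ is isotone and $\bP=(\Py^1,\dots,\Py^N)$ is a tuple of pyramids, then $F(\bP)$ denotes the smallest pyramid containing $F(\bZ)$ for all $\bZ\in\prod_i\Py^i$.
\end{dfn}

For $N=1$ this is the metric transformation of \cite{K2}. For the $l_p$-norm it is the $l_p$-product, written $\times_p$, which was defined for pyramids in \cite{EKM1}.

Two theorems of Kazukawa tell when convergence of the factors implies convergence of $F_n(\bX_n)$. The first \cite{K1} allows any $N$, but requires all limits to be mm-spaces. The second \cite[Theorem 1.2]{K2} allows any pyramid as the limit, but requires $N=1$. A related later result of Esaki, Kazukawa and Mitsuishi \cite{EKM2} shows that cones commute with weak limits; there the second variable ranges over an interval with weakly convergent measures. We know of no earlier general result in which one factor tends to an arbitrary pyramid and another converges only in the observable distance, nor of an answer to the question whether the product is continuous on $\Pi\times\Pi$.

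Our main theorem contains both theorems of Kazukawa and determines how many limits may be arbitrary. For $G\in\F^N$ and $t\in[0,\infty]^N$, we write
\[
\overline G(t):=\sup\{G(s)\mid s\in[0,\infty)^N,\ s\le t\}.
\]

\begin{thm}\label{main}
Let $J\subset\{1,\dots,N\}$ and let $F_n,F\in\F^N$, $n=1,2,\dots$, with $F$ isotone. The two conditions below are equivalent.
\begin{enumerate}
\item Whenever mm-spaces $X_n^i$ converge weakly to pyramids $\Py^i$, $i=1,\dots,N$, and $\Py^i$ is concentrated for every $i\notin J$, the spaces $F_n(\bX_n)$ converge weakly to $F(\bP)$.
\item The set $J$ has at most one element, and
\begin{enumerate}
\item[(a)] $F_n$ converges pointwise to $F$;
\item[(b)] $\lim_{n\to\infty}\bigl(F_n(s)-\inf_{s'\ge s}F_n(s')\bigr)=0$ for every $s\in[0,\infty)^N$;
\item[(c$_J$)] $\limsup_{n\to\infty}\overline{F_n}(t)\le\overline F(t)$ for every $t\in[0,\infty]^N$ with $t_i<\infty$ for all $i\notin J$.
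\end{enumerate}
\end{enumerate}
\end{thm}

For finite $t$, the inequality in (c$_J$) follows from (a). Thus the case $N=1$, $J=\{1\}$ is exactly \cite[Theorem 1.2]{K2}, and the case $J=\emptyset$ extends the main theorem of \cite{K1} from mm-spaces to concentrated pyramids. The bound on the size of $J$ comes from part (2) of the next theorem.

\begin{thm}\label{cont}
\begin{enumerate}
\item For every isotone $F\in\F^N$, the map $F\colon\Pi^N\to\Pi$ is continuous at each point having at most one entry that is not concentrated.
\item For every isotone $F\in\F^2$, there is a pyramid $\PyQ$ such that $\Py\mapsto F(\Py,\PyQ)$ is discontinuous.
\item There is a weakly convergent sequence $\{X_n\}$ of mm-spaces such that $\{X_n\times_pX_n\}$ does not converge weakly for any $p\in[1,\infty]$.
\end{enumerate}
\end{thm}

Products with several non-concentrated limits may still converge for particular sequences. In Definition \ref{stable} we introduce \emph{stable} sequences. Roughly, $Y_n\to\PyQ$ is stable if the mean measures and the mutual distances of random subsets of $Y_n$ can be reproduced in one fixed member of $\PyQ$. This condition involves no products, and it is the exact one.

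\begin{thm}\label{char}
Let mm-spaces $Y_n$ converge weakly to a pyramid $\PyQ$. Then $\{Y_n\}$ is stable if and only if $F(X_n,Y_n)$ converges weakly to $F(\Py,\PyQ)$ for every isotone $F\in\F^2$ and every sequence $\{X_n\}$ converging weakly to a pyramid $\Py$.
\end{thm}

We say that a pyramid has \emph{finite separation} if for every $\kappa>0$ there is $D>0$ such that none of its members contains two Borel sets of measure at least $\kappa$ at distance at least $D$. We shall prove that concentrated pyramids have finite separation and that all sequences converging to them are stable. The sufficiency in Theorem \ref{main} is therefore a special case of the following.

\begin{thm}\label{general}
Let $F_n,F\in\F^N$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c$_J$)}, where $F$ is isotone and $J\subset\{1,\dots,N\}$ is arbitrary. Let $X_n^i$ converge weakly to $\Py^i$ for each $i$. Suppose that at least $N-1$ of these sequences are stable and that $\Py^i$ has finite separation for every $i\notin J$. Then $F_n(\bX_n)$ converges weakly to $F(\bP)$.
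\end{thm}

This sharpens \cite[Theorem 1.2]{K2} already in one variable, where we can tell exactly which limits need the condition on the suprema.

\begin{cor}\label{onevar}
Let $F_n,F\in\F^1$ satisfy {\rm(a)} and {\rm(b)}, with $F$ nondecreasing, and fix a pyramid $\Py$. Then $F_n(X_n)$ converges weakly to $F(\Py)$ for every sequence $\{X_n\}$ converging weakly to $\Py$ if and only if $\limsup_n\sup F_n\le\sup F$ or $\Py$ has finite separation.
\end{cor}

\begin{rem}
The example behind Theorem \ref{cont} (2) and (3) adapts an idea of Bernshteyn \cite{B}, who used expansion in congruence quotients to prove that multiplication of weak equivalence classes of group actions is discontinuous. Our part is to encode such actions in metrics so that every $F$ detects them. Other borrowed ideas are credited where they are used. We do not treat the converse problem of recovering the convergence of the factors, which is solved for $N=1$ in \cite[Theorem 1.3]{K2}.
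\end{rem}

\subsection*{Application}
Let $\K$ be $\R$, $\mathbb C$ or $\mathbb H$, and let $d:=\dim_\R\K$. Let $U$ be the group of elements of $\K$ of norm one; for $\K=\R$ we also allow $U=\{1\}$. Give the sphere $S^{d(n+1)-1}(r)\subset\K^{n+1}$ its Riemannian distance and normalized volume. Its quotient by right multiplication by $U$ is the projective space $\K P^n(r)$, or $S^n(r)$ if $U=\{1\}$. If $r_n/\sqrt{dn}\to\lambda\in(0,\infty)$, then by \cite[Theorem 1.7]{K2} the spaces
\begin{equation}\label{spheres}
Y_n:=S^{d(n+1)-1}(r_n)/U
\end{equation}
converge weakly to the smallest pyramid containing $\Gamma^{dk}_{\lambda^2}/U$ for all $k$. Here $\Gamma^{dk}_{\lambda^2}$ is $\K^k$ with the Euclidean distance and the centered Gaussian measure of variance $\lambda^2$ in each real coordinate.

\begin{thm}\label{app}
If $r_n/\sqrt{dn}\to\lambda\in(0,\infty)$, then the sequence \eqref{spheres} is stable. Consequently, let $\{Y_n^1\},\dots,\{Y_n^l\}$ be sequences of this kind with limits $\PyQ^1,\dots,\PyQ^l$, let $\{X_n\}$ be any sequence converging weakly to a pyramid $\Py$, and let $p_n\to p$ in $[1,\infty]$. Then
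\[
X_n\times_{p_n}Y_n^1\times_{p_n}\dots\times_{p_n}Y_n^l\longrightarrow\Py\times_p\PyQ^1\times_p\dots\times_p\PyQ^l\quad\text{weakly}.
\]
\end{thm}

\section{Preliminaries}

\subsection{Metric measure spaces and pyramids}
Our reference for this subsection is \cite{S}. An \emph{mm-space} is a complete separable metric space $(X,d_X)$ with a Borel probability measure $m_X$, which we take to have full support. We write $\Lip_1(X)$ for the set of real $1$-Lipschitz functions on $X$. The distance between two subsets is the infimum of the distances between their points, and is $\infty$ if one of them is empty. We write $Y\prec X$ if there is a measure-preserving $1$-Lipschitz map $X\to Y$.

A \emph{parameter} of $X$ is a measure-preserving Borel map $[0,1)\to X$. The \emph{box distance} $\square(X,Y)$ is the infimum of those $\delta$ for which there are parameters $\varphi,\psi$ of $X,Y$ and a Borel set $I_0\subset[0,1)$ of measure at least $1-\delta$ such that $|\varphi^*d_X-\psi^*d_Y|\le\delta$ on $I_0\times I_0$. The \emph{observable distance} $\conc(X,Y)$ is the infimum of those $\delta$ for which there are parameters $\varphi,\psi$ such that each function in either of the sets $\varphi^*\Lip_1(X)$, $\psi^*\Lip_1(Y)$ is within $\delta$ of a function in the other, off a set of measure at most $\delta$.

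A \emph{pyramid} is a nonempty $\square$-closed subset of $\X$ that is downward closed and directed with respect to $\prec$. We identify $X$ with the pyramid $\Py X:=\{Y\mid Y\prec X\}$. Pyramids $\Py_n$ \emph{converge weakly} to $\Py$ if $\square(Z,\Py_n)\to0$ for all $Z\in\Py$ and $\liminf_n\square(Z,\Py_n)>0$ for all $Z\notin\Py$. We use the following facts, where $\prok$ is the Prokhorov distance.

\begin{enumerate}
\item[(P1)] The space $\Pi$ is compact and metrizable. If $\mathcal D\subset\X$ is nonempty and directed, then the $\square$-closure of $\bigcup_{X\in\mathcal D}\Py X$ is a pyramid. A sequence $Z_1\prec Z_2\prec\cdots$ converges weakly to the pyramid that it generates in this way. Every pyramid is generated by such a sequence, called an \emph{approximation} of it. (See \cite[Chapters 6, 7]{S} and \cite[Section 1]{EKM1}.)
\item[(P2)] The map $X\mapsto\Py X$ extends to a topological embedding of the $\conc$-completion of $\X$ into $\Pi$, whose image is the set of concentrated pyramids (\cite[Chapter 7]{S}; see also \cite{GSV}). In particular, a sequence of mm-spaces converging weakly to a concentrated pyramid is $\conc$-Cauchy.
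\item[(P3)] We have $\square((X,\mu),(X,\nu))\le2\prok(\mu,\nu)$ \cite[Proposition 4.12]{S}.
\item[(P4)] An mm-space $Y$ belongs to a pyramid $\Py$ provided that for every $\eps>0$ there are $X\in\Py$ and a Borel map $f\colon X\to Y$ with $\prok(f_*m_X,m_Y)\le\eps$ and $d_Y(f(x),f(x'))\le d_X(x,x')+\eps$ for all $x,x'$ in a Borel set of measure at least $1-\eps$ \cite[Corollary 4.7]{K2}.
\end{enumerate}

A weakly convergent sequence that is defined only for indices $n_1<n_2<\cdots$ can be extended to all indices by repeating its terms. We do so without further mention.

\subsection{Separation patterns}
We shall test weak convergence by finite systems of subsets.

\begin{dfn}
A \emph{pattern} $\pat=(w;r)$ of length $L$ consists of real numbers $w_\alpha\ge0$ and $r_{\alpha\beta}=r_{\beta\alpha}\ge0$, where $\alpha,\beta\in\{1,\dots,L\}$ and $\alpha\ne\beta$. An mm-space $X$ \emph{$\eps$-realizes} $\pat$ if it has Borel subsets $A_1,\dots,A_L$ with
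\[
m_X(A_\alpha)\ge w_\alpha-\eps,\qquad d_X(A_\alpha,A_\beta)\ge r_{\alpha\beta}-\eps\quad(\alpha\ne\beta).
\]
Let $e(X,\pat)$ be the infimum of such $\eps\ge0$. A pyramid $\Py$ \emph{realizes} $\pat$ if $\inf_{X\in\Py}e(X,\pat)=0$.
\end{dfn}

We have
\begin{equation}\label{eprop}
e(X,\pat)\le e(Y,\pat)\ \text{ if }Y\prec X,\qquad |e(X,\pat)-e(Y,\pat)|\le\square(X,Y).
\end{equation}
For the first inequality take preimages. For the second, in the notation of the definition of $\square$, replace $A_\alpha\subset X$ by the closure of $\psi(I_0\cap\varphi^{-1}(A_\alpha))$.

\begin{lem}\label{test}
A sequence $\{X_n\}$ of mm-spaces converges weakly to a pyramid $\Py$ if and only if the following hold for every pattern $\pat$.
\begin{enumerate}
\item If $\Py$ realizes $\pat$, then $e(X_n,\pat)\to0$.
\item If $\liminf_ne(X_n,\pat)=0$, then $\Py$ realizes $\pat$.
\end{enumerate}
Moreover, if a pyramid realizes $\pat$, then one of its members $0$-realizes $\pat$.
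\end{lem}

The map $\Phi_n$ in the proof is the one used in \cite[Proposition 4.9]{K2}, where the idea is attributed to Ozawa and Yokota.

\begin{proof}
Let $X_n$ converge weakly to $\Py$. Then (1) follows from \eqref{eprop}. For (2), pass to a subsequence along which sets $A_{n,\alpha}\subset X_n$ $\eps_n$-realize $\pat$, with $\eps_n\to0$. Take $R>0$ larger than all $r_{\alpha\beta}$, and consider the $1$-Lipschitz maps
\[
\Phi_n:=\bigl(\min\{d_{X_n}(\cdot,A_{n,\alpha}),R\}\bigr)_{\alpha=1}^L\colon X_n\to([0,R]^L,\|\cdot\|_\infty).
\]
We may assume that $(\Phi_n)_*m_{X_n}$ converges weakly to a measure $\nu$. By (P3), $Z:=(\supp\nu,\|\cdot\|_\infty,\nu)$ belongs to $\Py$. For $\delta>0$ and large $n$, the closed set
\[
C_\alpha^\delta:=\{z\mid z_\alpha=0,\ z_\beta\ge r_{\alpha\beta}-\delta\text{ for all }\beta\ne\alpha\}
\]
contains $\Phi_n(A_{n,\alpha})$. Hence $\nu(C_\alpha^\delta)\ge w_\alpha$, and so $\nu(C_\alpha^0)\ge w_\alpha$. The sets $C_\alpha^0\cap Z$ then $0$-realize $\pat$. This proves (2). Applied to an approximation, the same argument proves the last assertion.

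Conversely, assume (1) and (2). By what we have shown, every subsequential weak limit of $\{X_n\}$ realizes the same patterns as $\Py$. Since $\Pi$ is compact, it suffices to show that $\PyQ\subset\PyQ'$ whenever $\PyQ'$ realizes all patterns that $\PyQ$ realizes.

Let $Y\in\PyQ$ and $\eps>0$. Choose disjoint nonempty compact sets $K_1,\dots,K_L\subset Y$ of diameter less than $\eps$ and of total measure greater than $1-\eps$, and points $y_\alpha\in K_\alpha$. Let $\delta>0$ be smaller than $\eps/L$ and than all $d_Y(K_\alpha,K_\beta)$, $\alpha\ne\beta$. Some $X\in\PyQ'$ $\delta$-realizes the pattern $(m_Y(K_\alpha);d_Y(K_\alpha,K_\beta))$, by sets $A_\alpha$ that are necessarily disjoint. Let $f\colon X\to Y$ send $A_\alpha$ to $y_\alpha$ and all other points to $y_1$. The set $\bigcup_\alpha A_\alpha$ has measure at least $1-2\eps$, and on it $d_Y(f(x),f(x'))\le d_X(x,x')+3\eps$. Also $\prok(f_*m_X,m_Y)\le2\eps$. Thus $Y\in\PyQ'$ by (P4).
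\end{proof}

The next lemma lets a pattern prescribe where its sets lie. Fix $q\ge L$, numbers $0\le a<b$, and positive numbers $u_1,\dots,u_q$ with sum $1$ such that
\begin{equation}\label{distinct}
u_\alpha\ne u_j\quad\text{whenever }\alpha\le L\text{ and }j\ne\alpha.
\end{equation}
A \emph{block space} of type $(u,a,b)$ is an mm-space $W$ with a Borel partition into \emph{blocks} $W_1,\dots,W_q$ such that $m_W(W_j)=u_j$, $\diam W_j\le a$, and $d_W(W_j,W_{j'})\ge b$ for $j\ne j'$.

\begin{lem}\label{anchor}
For every pattern $\pat$ of length $L$ there are a pattern $\pat^*$ and $\eps_0>0$ with the following property. For $0\le\eps<\eps_0$, a block space $W$ of type $(u,a,b)$ $\eps$-realizes $\pat^*$ if and only if it $\eps$-realizes $\pat$ by sets $A_\alpha\subset W_\alpha$.
\end{lem}

\begin{proof}
The pattern $\pat^*$ asks for the sets $A_\alpha$ of $\pat$ and for further sets $E_1,\dots,E_q$ of measures $u_1,\dots,u_q$. It prescribes the distance $b$ between $E_j$ and $E_{j'}$ for $j\ne j'$, the distance $b$ between $A_\alpha$ and $E_j$ for $j\ne\alpha$, and the distance $0$ between $A_\alpha$ and $E_\alpha$. For the `if' part, take $E_j=W_j$.

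Let $\eps_0$ be the least of $b-a$, the numbers $u_j$, and the nonzero numbers $|u_j-u_{j'}|$. In an $\eps$-realization of $\pat^*$ with $\eps<\eps_0$, the $q$ sets $E_j$ are nonempty and no block meets two of them. So $E_j\subset W_{\pi(j)}$ for a permutation $\pi$. From $u_{\pi(j)}\ge u_j-\eps$ we get $u_{\pi(j)}\ge u_j$, and summing over $j$ shows that equality holds. By \eqref{distinct}, $\pi(\alpha)=\alpha$ for $\alpha\le L$. Every block other than $W_\alpha$ thus contains some $E_j$ with $j\ne\alpha$, and cannot meet $A_\alpha$.
\end{proof}

\section{Metric preserving functions}

Write $\one=(1,\dots,1)$ and $s\wedge R=(\min\{s_i,R\})_i$. We recall from \cite[Section 3.1]{K1} that every $G\in\F^N$ is subadditive, vanishes only at $0$, induces the product topology, and satisfies
\[
|G(s)-G(s')|\le2G(\delta\one)\quad\text{if }\|s-s'\|_\infty\le\delta.
\]
By this inequality, (a) implies that $F_n\to F$ uniformly on bounded sets. In particular, (a) implies (c$_\emptyset$). Conversely, a continuous subadditive isotone function whose zero set is $\{0\}$ belongs to $\F^N$.

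\begin{lem}\label{fun}
Let $F_n,F\in\F^N$ with $F$ isotone, and let $\rho,\eta,D>0$.
\begin{enumerate}
\item There is $R>0$ such that $F(s\wedge R)\ge\min\{F(s),\rho\}-\eta$ for all $s$.
\item Under {\rm(a)} and {\rm(b)}, for large $n$ we have $F_n(s)\ge\min\{F(s),\rho\}-\eta$ for all $s$.
\item Under {\rm(c$_J$)}, for large $n$ we have $F(s)\ge\min\{F_n(s),\rho\}-\eta$ for all $s$ such that $s_i\le D$ for every $i\notin J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n_k\to\infty$, and let $s_k\in[0,\infty)^N$ converge to $t\in[0,\infty]^N$. For any finite $u\le t$ and $\delta>0$, we eventually have $(u-\delta\one)_+\le s_k\le t+\delta\one$. Subadditivity and monotonicity give
\[
F((u-\delta\one)_+)\ge F(u)-F(\delta\one),\qquad\overline F(t+\delta\one)\le\overline F(t)+F(\delta\one).
\]
Letting $\delta\to0$ and taking the supremum over $u$, we obtain three facts:
\begin{itemize}
\item $F(s_k)\to\overline F(t)$, and likewise $F(s_k\wedge k)\to\overline F(t)$;
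\item $\liminf_kF_{n_k}(s_k)\ge\overline F(t)$ under (a) and (b);
\item $\limsup_kF_{n_k}(s_k)\le\overline F(t)$ under (c$_J$), if $t_i<\infty$ for all $i\notin J$.
\end{itemize}
If one of (1)--(3) failed, a sequence of counterexamples would have a subsequence converging in the compact space $[0,\infty]^N$, contrary to the corresponding fact.
\end{proof}

For isotone $F$, the space $F(\bZ)$ is monotone in each $Z^i$ with respect to $\prec$. So the spaces $F(\bZ)$, $\bZ\in\prod_i\Py^i$, form a directed set, and $F(\bP)$ is the pyramid that they generate as in (P1). By \eqref{eprop}, $F(\bP)$ realizes $\pat$ if and only if $\inf_{\bZ}e(F(\bZ),\pat)=0$.

\begin{lem}\label{lower}
Let $F\in\F^N$ be isotone and let $X_n^i$ converge weakly to $\Py^i$ for each $i$. If $F(\bP)$ realizes $\pat$, then $e(F(\bX_n),\pat)\to0$. If $X_n^i\in\Py^i$ for all $i$ and $n$, then $F(\bX_n)$ converges weakly to $F(\bP)$.
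\end{lem}

\begin{proof}
Given $Z^i\in\Py^i$, choose $Z_n^i\prec X_n^i$ with $\square(Z_n^i,Z^i)<\delta_n\to0$. Taking products of parameters, and identifying $[0,1)^N$ with $[0,1)$ as a measure space, we get
\[
\square(F(\bZ_n),F(\bZ))\le\max\{N\delta_n,F(\delta_n\one)\}\to0.
\]
Since $F(\bZ_n)\prec F(\bX_n)$, \eqref{eprop} yields $\limsup_ne(F(\bX_n),\pat)\le e(F(\bZ),\pat)$, which proves the first assertion. In the second we have $F(\bX_n)\in F(\bP)$, so condition (2) of Lemma \ref{test} holds as well.
\end{proof}

\section{Weak convergence of metric transformed products}

In this section we define stability and prove Theorems \ref{general} and \ref{char}.

\subsection{Stable sequences}

\begin{dfn}\label{stable}
An \emph{$L$-family} in an mm-space $Y$ consists of disjoint finite sets $\Omega_1,\dots,\Omega_L$, a fully supported probability measure $\mu_\alpha$ on each $\Omega_\alpha$, and a nonempty Borel set $A_\omega\subset Y$ for each $\omega\in\bigsqcup_\alpha\Omega_\alpha$. An \emph{$(R,\eps)$-copy} of it in an mm-space $Z$ is a collection of Borel sets $B_\omega\subset Z$, possibly empty, such that
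\begin{align*}
\sum_{\omega\in\Omega_\alpha}\mu_\alpha(\omega)\,m_Z(B_\omega)&\ge\sum_{\omega\in\Omega_\alpha}\mu_\alpha(\omega)\,m_Y(A_\omega)-\eps&&\text{for all }\alpha,\\
d_Z(B_\omega,B_{\omega'})&\ge\min\{d_Y(A_\omega,A_{\omega'}),R\}-\eps&&\text{for }\omega\in\Omega_\alpha,\ \omega'\in\Omega_\beta,\ \alpha\ne\beta.
\end{align*}
A sequence $\{Y_n\}$ converging weakly to $\PyQ$ is \emph{stable} if for all $L\ge1$ and $R,\eps>0$ there are $Z\in\PyQ$ and $n_0$ such that every $L$-family in $Y_n$, $n\ge n_0$, has an $(R,\eps)$-copy in $Z$.
\end{dfn}

The point is that $Z$ and $n_0$ do not depend on the sizes of the sets $\Omega_\alpha$. One cannot afford to discard a small exceptional set for each pair $\omega,\omega'$. The next lemma avoids this by producing all the distance inequalities at once. It uses the classical fact, whose proof we include, that the nearest point projection onto a closed convex sublattice of $L^2$ preserves order.

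\begin{lem}\label{proj}
Let $Y,Z$ be mm-spaces, $(\Xi,\nu)$ a probability space, $\varphi\colon\Xi\to Y$ a measurable map, and $\psi\colon\Xi\to Z$ a measure-preserving map. Let $R,\eps>0$. For a nonempty Borel set $A\subset Y$, put
\[
g_A:=\min\{d_Y(\varphi(\cdot),A),R\},\qquad\sigma(A):=\inf_{h\in\Lip_1(Z)}\|g_A-h\circ\psi\|_{L^2(\nu)}.
\]
Then there are closed sets $B(A)\subset Z$ such that, for all $A$ and $A'$,
\begin{align*}
m_Z(B(A))&\ge\nu(\varphi^{-1}(A))-4\eps^{-2}\sigma(A)^2,\\
d_Z(B(A),B(A'))&\ge\min\{d_Y(A,A'),R\}-\eps.
\end{align*}
\end{lem}

\begin{proof}
The set $\mathcal C:=\psi^*\Lip_1(Z)\cap L^2(\nu)$ is convex. It is closed, since $1$-Lipschitz functions that converge $m_Z$-almost everywhere converge everywhere. Let $T\colon L^2(\nu)\to\mathcal C$ be the nearest point projection. For every constant $c$, the isometry $f\mapsto c-f$ preserves $\mathcal C$, so $T(c-f)=c-Tf$.

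Suppose that $f\le f'$, and put $k:=(Tf-Tf')_+$. The functions $Tf-k=\min\{Tf,Tf'\}$ and $Tf'+k=\max\{Tf,Tf'\}$ lie in $\mathcal C$. Hence $\langle f-Tf,-k\rangle\le0$ and $\langle f'-Tf',k\rangle\le0$. Adding these gives $\|k\|_2^2\le\langle f-f',k\rangle\le0$. Thus $Tf\le Tf'$.

Write $Tg_A=h_A\circ\psi$ with $h_A\in\Lip_1(Z)$, and set $B(A):=\{h_A\le\eps/2\}$. On $\varphi^{-1}(A)\setminus\psi^{-1}(B(A))$ we have $Tg_A-g_A>\eps/2$, so Chebyshev's inequality gives the measure bound.

Let $c:=\min\{d_Y(A,A'),R\}$. Then $g_A\ge c-g_{A'}$, so $h_A\ge c-h_{A'}$ almost everywhere, and everywhere by continuity. For $z\in B(A)$ and $z'\in B(A')$ we conclude that $d_Z(z,z')\ge h_A(z')-h_A(z)\ge c-\eps$.
\end{proof}

\begin{prop}\label{concstable}
If $Y_n$ converges weakly to a concentrated pyramid $\PyQ$, then $\{Y_n\}$ is stable and $\PyQ$ has finite separation.
\end{prop}

\begin{proof}
Alternate the terms of $\{Y_n\}$ with those of an approximation of $\PyQ$. The resulting sequence is $\conc$-Cauchy by (P2). So for each $\delta>0$ there is $Z\in\PyQ$ with $\conc(Y_n,Z)<\delta$ for all large $n$. For such $n$, let $\varphi,\psi$ be parameters of $Y_n,Z$ witnessing this inequality.

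Apply Lemma \ref{proj} with $\Xi=[0,1)$. Truncating to $[0,R]$ a function in $\Lip_1(Z)$ that approximates $g_A$, we find $\sigma(A)^2\le\delta^2+R^2\delta$ for every $A$. If $\delta$ is chosen with $4\eps^{-2}(\delta^2+R^2\delta)\le\eps$, then the sets $B(A_\omega)$ form an $(R,\eps)$-copy of any given $L$-family. This proves stability.

Now let $\delta>0$ be arbitrary, and take a compact set $K\subset Z$ with $m_Z(K)\ge1-\delta$. Let $A,A'\subset Y_n$ have measures greater than $2\delta$. There is $h\in\Lip_1(Z)$ such that the conditions $\psi(\xi)\in K$ and $|d_{Y_n}(\varphi(\xi),A)-h(\psi(\xi))|\le\delta$ hold off a set of measure at most $2\delta$. They therefore hold at a point of $\varphi^{-1}(A)$ and at a point of $\varphi^{-1}(A')$, whence $d_{Y_n}(A,A')\le\diam K+2\delta$. By Lemma \ref{test} (1), $\PyQ$ does not realize the pattern $(3\delta,3\delta;\diam K+3\delta)$. Thus $\PyQ$ has finite separation.
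\end{proof}

\subsection{Proof of Theorem \ref{general}}
We first treat a fixed function $F$, and then compare $F_n$ with $F$.

\begin{prop}\label{fixed}
Let $F\in\F^N$ be isotone and let $X_n^i$ converge weakly to $\Py^i$ for each $i$. If $\{X_n^i\}$ is stable for every $i\ge2$, then $F(\bX_n)$ converges weakly to $F(\bP)$.
\end{prop}

\begin{proof}
Let $\pat=(w;r)$ be a pattern of length $L$ with $\liminf_ne(F(\bX_n),\pat)=0$. By Lemmas \ref{test} and \ref{lower}, it suffices to show that $F(\bP)$ realizes $\pat$. An index with $w_\alpha=0$ can be served by the empty set, so we assume that all $w_\alpha$ are positive.

Let $0<\eta<\min_\alpha w_\alpha/(3N+1)$, and let $\rho>0$ exceed all $r_{\alpha\beta}$. Take $R$ from Lemma \ref{fun} (1), and take $\delta\in(0,\eta)$ with $F(\delta\one)\le\eta$. We shall replace the factors one at a time by the following construction.

Let $\mathbf V=(V^1,\dots,V^N)$ be mm-spaces, and let sets $A_\alpha\subset F(\mathbf V)$ $\eps$-realize $\pat$, where $\eps+\eta<\min_\alpha w_\alpha$. Fix $i$, and let $m$ be the product measure on $W:=\prod_{j\ne i}V^j$, which is a point if $N=1$. Choose a finite collection $\mathcal K$ of disjoint Borel subsets of $W$ of positive measure, with total measure at least $1-\eta$, each having diameter at most $\delta$ in every coordinate. Put
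\[
\Omega_\alpha:=\{(\alpha,K)\mid K\in\mathcal K,\ A_\alpha\cap(V^i\times K)\ne\emptyset\}.
\]
This set is nonempty. Let $\mu_\alpha(\alpha,K)$ be proportional to $m(K)$, and let $A_{(\alpha,K)}$ be the closure of the projection of $A_\alpha\cap(V^i\times K)$ to $V^i$. This is an $L$-family in $V^i$.

\begin{claim}\label{replace}
If this family has an $(R,\delta)$-copy in $Z$, and $\mathbf V'$ is obtained from $\mathbf V$ by replacing $V^i$ with $Z$, then $F(\mathbf V')$ $(\eps+3\eta)$-realizes $\pat$.
\end{claim}

\begin{proof}
Let $\{B_\omega\}$ be the copy, and put $B_\alpha:=\bigcup_{(\alpha,K)\in\Omega_\alpha}B_{(\alpha,K)}\times K$. Its measure is at least
\[
\sum_{(\alpha,K)\in\Omega_\alpha}m(K)\,m_{V^i}(A_{(\alpha,K)})-\delta\ge w_\alpha-\eps-\eta-\delta.
\]
Let $z\in B_{(\alpha,K)}\times K$ and $z'\in B_{(\beta,K')}\times K'$ with $\alpha\ne\beta$. Choose $x\in A_\alpha\cap(V^i\times K)$ and $x'\in A_\beta\cap(V^i\times K')$ such that
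\[
d_{V^i}(x_i,x_i')\le d_{V^i}(A_{(\alpha,K)},A_{(\beta,K')})+\delta.
\]
Then $\bd(x,x')\wedge R\le\bd(z,z')+2\delta\one$. In the $i$-th coordinate this follows from the definition of a copy, and in the others from the diameter bounds on $K$ and $K'$. Therefore
\[
F(\bd(z,z'))\ge F(\bd(x,x')\wedge R)-2\eta\ge\min\{F(\bd(x,x')),\rho\}-3\eta\ge r_{\alpha\beta}-\eps-3\eta.\qedhere
\]
\end{proof}

For $i\ge2$, let $Z^i\in\Py^i$ be given by stability for $L,R,\delta$. For infinitely many $n$, the space $F(\bX_n)$ $\eta$-realizes $\pat$. Applying Claim \ref{replace} for $i=2,\dots,N$ in turn, we see that $F(X_n^1,Z^2,\dots,Z^N)$ $(3N-2)\eta$-realizes $\pat$ for infinitely many $n$.

Perform the construction once more, with $i=1$. Now $W=Z^2\times\dots\times Z^N$ does not depend on $n$, so we may use the same $\mathcal K$ for all $n$. We obtain $L$-families $\{A_{n,\omega}\}$ in $X_n^1$. Along a subsequence, the sets $\Omega_\alpha$ are constant and the finitely many numbers
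\[
m_{X_n^1}(A_{n,\omega}),\qquad\min\{d_{X_n^1}(A_{n,\omega},A_{n,\omega'}),R\}
\]
converge. Their limits form a pattern indexed by $\bigsqcup_\alpha\Omega_\alpha$. By Lemma \ref{test}, some $Z^1\in\Py^1$ $0$-realizes this pattern. The realizing sets are an $(R,\delta)$-copy of $\{A_{n,\omega}\}$ for large $n$ in the subsequence. By Claim \ref{replace}, $F(Z^1,\dots,Z^N)$ $(3N+1)\eta$-realizes $\pat$. Since $\eta$ can be arbitrarily small, $F(\bP)$ realizes $\pat$.
\end{proof}

\begin{prop}\label{compare}
Let $F_n,F\in\F^N$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c$_J$)}, with $F$ isotone. Let $X_n^i$ converge weakly to $\Py^i$, where $\Py^i$ has finite separation for every $i\notin J$. Then, for every pattern $\pat$,
\[
e(F_n(\bX_n),\pat)-e(F(\bX_n),\pat)\to0.
\]
\end{prop}

\begin{proof}
Let $\eta>0$ and let $\rho>0$ exceed all $r_{\alpha\beta}$. Lemma \ref{fun} (2) gives $e(F_n(\bX_n),\pat)\le e(F(\bX_n),\pat)+\eta$ for large $n$.

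For the other inequality, let $i_1,\dots,i_l$ be the indices outside $J$. By finite separation and Lemma \ref{test}, there is $D>0$ such that, for large $n$ and each $j$, any two Borel subsets of $X_n^{i_j}$ of measure at least $\eta$ are at distance less than $D$. Fix $n$ so large that this and Lemma \ref{fun} (3) both apply.

Suppose that sets $A_\alpha^0$ $\eps$-realize $\pat$ in $F_n(\bX_n)$. For $j=1,\dots,l$, let $A_\alpha^j$ be the set of $x\in A_\alpha^{j-1}$ such that the slice of $A_\alpha^{j-1}$ through $x$ in the direction $i_j$ has measure at least $\eta$. By Fubini's theorem these sets are Borel, and each step removes measure at most $\eta$.

Let $x\in A_\alpha^j$ and $x'\in A_\beta^j$, where $\alpha\ne\beta$. If their $i_j$-th coordinates are at distance greater than $D$, we can change these two coordinates alone to get points of $A_\alpha^{j-1}$ and $A_\beta^{j-1}$ whose $i_j$-th coordinates are at distance less than $D$. Otherwise we keep $x$ and $x'$. Starting from $x\in A_\alpha^l$, $x'\in A_\beta^l$ and doing this for $j=l,\dots,1$, we reach $y\in A_\alpha^0$ and $y'\in A_\beta^0$ such that $s:=\bd(y,y')$ satisfies $s\le\bd(x,x')$ and $s_i\le D$ for $i\notin J$. Hence
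\[
F(\bd(x,x'))\ge F(s)\ge\min\{F_n(s),\rho\}-\eta\ge r_{\alpha\beta}-\eps-\eta.
\]
The sets $A_\alpha^l$ show that $e(F(\bX_n),\pat)\le e(F_n(\bX_n),\pat)+N\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
After a permutation of the variables, Proposition \ref{fixed} shows that $F(\bX_n)$ converges weakly to $F(\bP)$. By Proposition \ref{compare} and Lemma \ref{test}, so does $F_n(\bX_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{onevar}]
The `if' part is Theorem \ref{general} with $J=\{1\}$ or $J=\emptyset$.

Suppose that both conditions fail. Then there are $\eta>0$, indices $n_1<n_2<\cdots$ and numbers $s_k$ with $F_{n_k}(s_k)\ge\sup F+\eta$. Uniform convergence on bounded sets forces $s_k\to\infty$. Also, for some $\kappa>0$, there are $W_k\in\Py$ containing two sets of measure at least $\kappa$ at distance at least $s_k$. As $\Py$ is directed, we may assume that $W_k$ dominates the $k$-th term of an approximation of $\Py$. Then $W_k$ converges weakly to $\Py$.

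Let $X_k$ be $W_k$ with the metric $\min\{d_{W_k},s_k\}$. For each pattern $\pat$ we have $e(X_k,\pat)=e(W_k,\pat)$ for large $k$, so $X_k$ also converges weakly to $\Py$. Each $F_{n_k}(X_k)$ $0$-realizes $(\kappa,\kappa;\sup F+\eta)$. The pyramid $F(\Py)$ does not realize this pattern, since $\diam F(Z)\le\sup F$ for every $Z$. Hence $F_{n_k}(X_k)$ does not converge weakly to $F(\Py)$.
\end{proof}

\subsection{Proof of Theorem \ref{char}}

\begin{proof}[Proof of Theorem \ref{char}]
The `only if' part is contained in Proposition \ref{fixed}. Assume that all the products converge as stated but that $\{Y_n\}$ is not stable. Let $\{Z_k\}$ be an approximation of $\PyQ$. There are $L,R,\eps$, indices $n_1<n_2<\cdots$, and $L$-families $(\Omega_\alpha^k,\mu_\alpha^k,A_\omega^k)$ in $Y_{n_k}$ that have no $(R,\eps)$-copy in $Z_k$.

Fix distinct positive numbers $u_1,\dots,u_L$ with sum $1$. Let $X_k$ be the set $\bigsqcup_\alpha\Omega_\alpha^k$ with the measure $\sum_\alpha u_\alpha\mu_\alpha^k$. For distinct points $\omega\in\Omega_\alpha^k$ and $\omega'\in\Omega_\beta^k$, put
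\[
d_{X_k}(\omega,\omega'):=\begin{cases}R&\text{if }\alpha=\beta,\\4R-\min\{d_{Y_{n_k}}(A_\omega^k,A_{\omega'}^k),R\}&\text{if }\alpha\ne\beta.\end{cases}
\]
This is a metric because the values in the second line lie in $[3R,4R]$. Let $F(s,t):=s+\min\{t,R\}$. For every mm-space $Y$, the space $F(X_k,Y)$ is a block space of type $(u,2R,3R)$ with blocks $\Omega_\alpha^k\times Y$.

Pass to a subsequence such that $X_k$ converges weakly to a pyramid $\Py$ and $\sum_{\omega\in\Omega_\alpha^k}\mu_\alpha^k(\omega)m_{Y_{n_k}}(A_\omega^k)$ converges to a number $\tau_\alpha$ for each $\alpha$. Let $\pat$ be the pattern with $w_\alpha=u_\alpha\tau_\alpha$ and $r_{\alpha\beta}=4R$, and take $\pat^*$ from Lemma \ref{anchor}. The sets $\{(\omega,y)\mid\omega\in\Omega_\alpha^k,\ y\in A_\omega^k\}$ show that $e(F(X_k,Y_{n_k}),\pat^*)\to0$. By our assumption, $F(\Py,\PyQ)$ realizes $\pat^*$. Lemma \ref{lower} then gives $e(F(X_k,Z_k),\pat^*)\to0$.

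By Lemma \ref{anchor}, for large $k$ there are sets $B_\alpha^k\subset\Omega_\alpha^k\times Z_k$ that $\delta_k$-realize $\pat$, where $\delta_k\to0$. Their slices $B_\omega^k:=\{z\mid(\omega,z)\in B_\alpha^k\}$, $\omega\in\Omega_\alpha^k$, satisfy
\[
\sum_{\omega\in\Omega_\alpha^k}\mu_\alpha^k(\omega)\,m_{Z_k}(B_\omega^k)\ge\tau_\alpha-\frac{\delta_k}{u_\alpha}
\]
and, for $\omega\in\Omega_\alpha^k$, $\omega'\in\Omega_\beta^k$ with $\alpha\ne\beta$,
\[
d_{Z_k}(B_\omega^k,B_{\omega'}^k)\ge4R-\delta_k-d_{X_k}(\omega,\omega')=\min\{d_{Y_{n_k}}(A_\omega^k,A_{\omega'}^k),R\}-\delta_k.
\]
For large $k$ they form an $(R,\eps)$-copy in $Z_k$, a contradiction.
\end{proof}

\section{Discontinuity of products and necessity of the conditions}

\subsection{Proof of Theorem \ref{cont}}

\begin{prop}\label{example}
Let $F\in\F^2$ be isotone. There are finite mm-spaces $X_n,Y_n$ of diameter at most $2$, converging weakly to pyramids $\Py,\PyQ$ with $Y_n\in\PyQ$, and a pattern that is $0$-realized by every $F(X_n,Y_n)$ but is not realized by $F(\Py,\PyQ)$.

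For the $l_p$-norms, the spaces can be chosen independently of $p$, in such a way that $X_n\prec Y_n$ and the pattern is $0$-realized by every $X_n\times_pX_n$.
\end{prop}

\begin{proof}
\emph{Step 1: the groups.} Let $\Lambda:=SL_3(\Z)$. Let $g_3$ be its identity and let $g_4,\dots,g_L$ be generators. Since $\Lambda$ has Kazhdan's property (T) (see \cite[Chapter 3]{L}), there is $h>0$ such that $\max_\beta\|g_\beta f-f\|^2\ge h\|f\|^2$ for every vector $f$ of every unitary representation without nonzero invariant vectors. Let $H$ be a finite quotient of $\Lambda$ with uniform probability measure $\mu$. Taking $f=1_C-\mu(C)$ in the space of functions of mean zero, we get
\begin{equation}\label{expand}
\max_\beta\mu(C\mathbin{\triangle}g_\beta C)\ge h\,\mu(C)(1-\mu(C))\quad\text{for all }C\subset H.
\end{equation}
Let $q_1<q_2<\cdots$ be the primes. Put $G_n:=SL_3(\Z/q_n\Z)$ and
\[
H_n:=G_1\times\dots\times G_n=SL_3(\Z/q_1\cdots q_n\Z).
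\]
These groups are quotients of $\Lambda$, and they have even order.

\emph{Step 2: the scales.} We choose $s,t,\delta$ with $0<\delta<\min\{s,t\}$ and $s,t\le1$ such that
\begin{equation}\label{scales}
\begin{gathered}
a:=F(\delta,\delta)<b:=\min\{F(s,0),F(0,t)\},\\
F(s,t)<c:=\min\{F(s+\delta,t),F(s,t+\delta)\}.
\end{gathered}
\end{equation}
To do so, take $0<c_0<\min\{F(1,0),F(0,1)\}$. The set $\{F\le c_0\}$ is a compact neighborhood of the origin in $[0,1]^2$. Let $(s,t)$ maximize the product $st$ on it. Then $s,t>0$, the second line of \eqref{scales} holds for all $\delta>0$, and the first holds for small $\delta$. For the $l_p$-norms we take instead $s=t=1$ and $\delta=1/3$.

\emph{Step 3: the spaces.} Let $(v_1,\dots,v_L)$ be the probability vector with $v_\alpha$ proportional to $2^{2^\alpha}$. Then $v_\alpha^2=v_\beta v_{\beta'}$ only if $\beta=\beta'=\alpha$. For a finite quotient $G$ of $\Lambda$, form a graph on $\{1,\dots,L\}\times G$ by joining
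\[
(1,x)\text{ to }(\beta,x)\quad\text{and}\quad(2,x)\text{ to }(\beta,g_\beta x)\qquad(3\le\beta\le L,\ x\in G).
\]
Define an mm-space $X(G,s)$ on this set as follows. The point $(\alpha,x)$ has measure $v_\alpha/\#G$. Two distinct points are at distance $\delta$ if their first coordinates agree, at distance $s$ if they are joined, and at distance $s+\delta$ otherwise. The triangle inequality holds because $\delta<s$. Define $X(G,t)$ in the same way.

Put $X_n:=X(G_n,s)$ and $Y_n:=X(H_n,t)$. The projections of $H_n$ onto $H_{n-1}$ and $G_n$ send edges to edges, so $Y_{n-1}\prec Y_n$ and $X(G_n,t)\prec Y_n$. Thus $\{Y_n\}$ is an approximation of a pyramid $\PyQ$. From now on, let $n$ run through a subsequence along which $X_n$ converges weakly to a pyramid $\Py$.

For any finite quotients $G,H$, the space $F(X(G,s),X(H,t))$ has $L^2$ blocks
\[
W_{\alpha\beta}:=(\{\alpha\}\times G)\times(\{\beta\}\times H).
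\]
They have measures $v_\alpha v_\beta$, diameters at most $a$, and mutual distances at least $b$. If we list $W_{11},\dots,W_{LL}$ first, then \eqref{distinct} holds. We identify each $W_{\alpha\alpha}$ with $G\times H$. Let $\pat$ be the pattern with $w_\alpha=v_\alpha^2/2$, with $r_{\alpha\beta}=r_{\beta\alpha}=c$ for $\alpha\le2<\beta$, and with all other distances $0$. Take $\pat^*$ and $\eps_0$ from Lemma \ref{anchor}. They do not depend on $G$ or $H$.

\emph{Step 4: every $F(X_n,Y_n)$ $0$-realizes $\pat^*$.} Choose $S\subset G_n$ containing exactly half of the elements, and put
\[
C:=\{(x,y)\in G_n\times G_n\mid x^{-1}y\in S\}.
\]
This set has density $1/2$ and is invariant under $(x,y)\mapsto(gx,gy)$. In $F(X_n,X(G_n,t))$, let $A_\alpha\subset W_{\alpha\alpha}$ be $C$ for $\alpha\le2$ and the complement of $C$ for $\alpha\ge3$. For $\alpha\le2<\beta$, invariance shows that a point of $A_\alpha$ and a point of $A_\beta$ are never joined in both factors. Their distance is thus at least $c$. So $F(X_n,X(G_n,t))$ $0$-realizes $\pat^*$, and so does $F(X_n,Y_n)$, which dominates it. For the $l_p$-norms, note that $X(G_n,t)=X_n$.

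\emph{Step 5: $F(\Py,\PyQ)$ does not realize $\pat^*$.} Suppose that it does. Since $Y_{n-1}$ also converges weakly to $\PyQ$, Lemma \ref{lower} gives $e(F(X_n,Y_{n-1}),\pat^*)\to0$. Let $0<\eps<\min\{\eps_0,c-F(s,t)\}$ and $\eps':=\eps/\min_\alpha v_\alpha^2$. For large $n$, Lemma \ref{anchor} provides an $\eps$-realization of $\pat$ by sets
\[
C_\alpha\subset W_{\alpha\alpha}=G_n\times H_{n-1}\cong H_n,\qquad\mu(C_\alpha)\ge\tfrac12-\eps'.
\]
Two points that are joined in both factors are at distance $F(s,t)<c-\eps$. Hence, for $\beta\ge3$, both $C_1$ and $g_\beta C_2$ lie in the complement of $C_\beta$, which has measure at most $\frac12+\eps'$. It follows that $|\mu(C_2)-\frac12|\le\eps'$ and $\mu(C_1\mathbin{\triangle}g_\beta C_2)\le4\eps'$. Since $g_3$ is the identity, $\mu(C_2\mathbin{\triangle}g_\beta C_2)\le8\eps'$ for all $\beta\ge3$. Now \eqref{expand} gives
\[
8\eps'\ge h\bigl(\tfrac14-(\eps')^2\bigr),
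\]
which is false for small $\eps$. Renumbering the subsequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
(1) Let $\bP_n\to\bP$ in $\Pi^N$, where at most one entry of $\bP$ is not concentrated. Fix a metric on $\Pi$. By Lemma \ref{lower} applied to approximations, there are mm-spaces $X_n^i$ within $1/n$ of $\Py_n^i$ such that $F(\bX_n)$ is within $1/n$ of $F(\bP_n)$. By Propositions \ref{concstable} and \ref{fixed}, $F(\bX_n)$ converges weakly to $F(\bP)$. Hence so does $F(\bP_n)$.

(2) Take the objects of Proposition \ref{example}. The pyramid $F(\Py X_n,\PyQ)$ contains $F(X_n,Y_n)$. So each subsequential limit of these pyramids contains a subsequential weak limit of $F(X_n,Y_n)$, and realizes the pattern by Lemma \ref{test}. No such limit equals $F(\Py,\PyQ)$.

(3) Take the spaces for the $l_p$-norms. As $X_n\prec Y_n$, we have $\Py\subset\PyQ$, so $\Py\times_p\Py$ does not realize the pattern. Thus $X_n\times_pX_n$ does not converge weakly to $\Py\times_p\Py$. For an approximation $\{Z_n\}$ of $\Py$, the spaces $Z_n\times_pZ_n$ do converge to it, by Lemma \ref{lower}. The sequence $X_1,Z_1,X_2,Z_2,\dots$ is as required.
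\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of {\rm`(2) $\Rightarrow$ (1)'}]
By Proposition \ref{concstable}, for $i\notin J$ the sequence $\{X_n^i\}$ is stable and $\Py^i$ has finite separation. Since $\#J\le1$, Theorem \ref{general} applies.
\end{proof}

The test spaces used below for (a), (b) and (c$_J$) are variants of those in \cite{K1,K2}. Let $T(\ell)$ be the two-point space of diameter $\ell$ with uniform measure, and let $T(0)$ be a point. For $s\in[0,\infty)^N$, put $T_s:=\prod_iT(s_i)$.

\begin{proof}[Proof of {\rm`(1) $\Rightarrow$ (2)'}]
\emph{Condition {\rm(a)}.} Let $s\ne0$ and $q:=\#T_s$. Consider the metrics $\varrho_n:=F_n\circ\bd$ and $\varrho:=F\circ\bd$ on $T_s$, and write $\Sigma$ for the sum over ordered pairs of distinct points. By (1), $(T_s,\varrho_n)$ converges weakly to $(T_s,\varrho)$.

If a $q$-point space $\eps$-realizes a pattern of length $q$ all of whose entries exceed $\eps$, then the realizing sets are nonempty and disjoint, so they are the singletons in some order. Apply this to the pattern $(1/q;\varrho)$ indexed by $T_s$. By Lemma \ref{test} (1), $\liminf_n\Sigma\varrho_n\ge\Sigma\varrho$, and the nonzero values of $\varrho_n$ are bounded away from zero.

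Next fix $R>\Sigma\varrho$, and let $r$ be any limit point of $\min\{\varrho_n,R\}$. By Lemma \ref{test}, $(T_s,\varrho)$ $0$-realizes $(1/q;r)$, so $\Sigma r\le\Sigma\varrho<R$. Hence $\varrho_n<R$ for large $n$, and $\Sigma\varrho_n\to\Sigma\varrho$. Now
\[
\Sigma\varrho_n=q\sum_{I\subset\{i\mid s_i>0\}}F_n(s_I),
\]
where $s_I$ is $s$ with the coordinates outside $I$ replaced by $0$, and the same formula holds for $\varrho$ and $F$. Induction on the number of nonzero coordinates gives $F_n(s)\to F(s)$.

\emph{Condition {\rm(b)}.} Suppose that (b) fails at $s$, so that $s\ne0$. By (a), there are $\eta>0$ and, for $n$ in an infinite set, vectors $s^n\ge s$ with $F_n(s^n)\le F(s)-\eta$. Let $W_n^i$ be the cube $\{0,1\}^{k_n}$ with the uniform measure and the Hamming metric scaled to have diameter $s_i^n$; it is a point if $s_i^n=0$. By concentration of measure on cubes, we may take $k_n$ so large that the spaces $W_n:=\prod_iW_n^i$ with the $l_\infty$-metric form a L\'evy family. This means that, for each $\delta>0$, the smaller of the measures of two subsets of $W_n$ at distance at least $\delta$ tends to $0$ uniformly. The spaces $X_n^i:=T(s_i)\times_\infty W_n^i$ then converge to $T(s_i)$ in $\conc$ (\cite[$3\frac12$.46]{G}, \cite[Corollary 1.3]{K1}).

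With $q$ and $\varrho$ as above, (1) gives sets $A_{n,\alpha}\subset T_s\times W_n$, $\alpha\in T_s$, that $o(1)$-realize $(1/q;\varrho)$ in $F_n(\bX_n)$. Choose $\delta>0$ such that $F(\delta\one)$ is less than every nonzero value of $\varrho$. By (a), for large $n$, the traces of two different sets $A_{n,\alpha}$ on a fiber $\{\tau\}\times W_n$ are at $l_\infty$-distance at least $\delta$. So in each fiber all but at most one of them have measure $o(1)$. There are $q$ fibers of measure $1/q$ and $q$ sets of measure at least $1/q-o(1)$. Hence there is a permutation $\pi=\pi_n$ of $T_s$ such that $A_{n,\alpha}$ fills the fiber over $\pi\alpha$ up to measure $o(1)$.

Let $y\mapsto\bar y$ be the measure-preserving involution of $W_n$ that changes every binary digit. For $\alpha\ne\beta$ and large $n$, there is $y$ such that $(\pi\alpha,y)\in A_{n,\alpha}$ and both $(\pi\beta,y)$ and $(\pi\beta,\bar y)$ lie in $A_{n,\beta}$. Using $(\pi\beta,y)$ we obtain
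\[
\varrho(\alpha,\beta)\le\varrho(\pi\alpha,\pi\beta)+o(1).
\]
For the pairs with $\bd(\pi\alpha,\pi\beta)=s$, using $(\pi\beta,\bar y)$ we obtain
\[
\varrho(\alpha,\beta)\le F_n(s^n)+o(1)\le\varrho(\pi\alpha,\pi\beta)-\eta+o(1).
\]
Summation gives $\Sigma\varrho\le\Sigma\varrho-\eta+o(1)$, a contradiction.

\emph{Condition {\rm(c$_J$)}.} Suppose that it fails at $t$. Then $\overline F(t)<\infty$, and there are $\eta>0$ and, for $n$ in an infinite set, finite vectors $s^n\le t$ with $F_n(s^n)\ge\overline F(t)+\eta$. Pass to a subsequence such that $s^n\to u\in[0,\infty]^N$ and each $X_n^i:=T(s_i^n)$ converges weakly to a pyramid $\Py^i$. If $t_i<\infty$, in particular if $i\notin J$, then $\Py^i=\Py T(u_i)$. So (1) applies, and $\diam F(\bZ)\le\overline F(t)$ for all $\bZ\in\prod_i\Py^i$. Thus $F(\bP)$ does not realize $(2^{-N},2^{-N};\overline F(t)+\eta)$, whereas every $F_n(\bX_n)$ in the subsequence $0$-realizes it. This contradicts (1).

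\emph{The size of $J$.} Suppose that $J$ contains two indices, say $1$ and $2$. Apply Proposition \ref{example} to $(s,t)\mapsto F(s,t,0,\dots,0)$, and let $\pat$ be the pattern obtained. Let $\bX_n$ consist of $X_n$, $Y_n$ and $N-2$ one-point spaces. Since $F_n\to F$ uniformly on $[0,2]^N$, we have $e(F_n(\bX_n),\pat)\to0$. But $F(\bP)$ does not realize $\pat$, contrary to (1).
\end{proof}

\section{Application: products with spheres and projective spaces}

\subsection{Lipschitz approximation on Gaussian spaces}
Let $\gamma$ be the standard Gaussian measure on $\K^k=\R^{dk}$, and let $\|\cdot\|_2$ be the norm of $L^2(\gamma)$. We need an approximation lemma whose constants do not depend on $k$. Its proof uses the Gaussian case of Wang's Harnack inequality \cite{W}; see \cite{ABT} for related Lipschitz approximations obtained by semigroup methods.

\begin{lem}\label{gauss}
For any $R,\theta>0$ there is $\delta>0$, independent of $k$, with the following property. If $G\in W^{1,2}(\gamma)$ is $U$-invariant, $0\le G\le R$, and $\|(|\nabla G|-1)_+\|_2\le\delta$, then $\|G-h\|_2\le\theta$ for some $U$-invariant $1$-Lipschitz function $h$.
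\end{lem}

\begin{proof}
Let $\delta<1$ and $t>0$. Let
\[
P_tf(a):=\int f\bigl(e^{-t}a+\sqrt{1-e^{-2t}}\,\xi\bigr)\,d\gamma(\xi)
\]
be the Ornstein--Uhlenbeck semigroup. Put $u:=(|\nabla G|-1)_+$ and $H:=P_tG$. The Hermite expansion and the inequality $(1-e^{-tj})^2\le tj$ give $\|G-H\|_2\le\sqrt t\,\|\nabla G\|_2\le2\sqrt t$. The function $H$ is smooth, takes values in $[0,R]$, and satisfies $|\nabla H|\le P_t|\nabla G|\le1+P_tu$.

Applying the Cauchy--Schwarz inequality to the density of one translate of a Gaussian measure with respect to another, we get
\[
(P_tu(b))^2\le P_t(u^2)(a)\exp\Bigl(\frac{|a-b|^2}{e^{2t}-1}\Bigr).
\]
The set $S:=\{P_t(u^2)\le\delta\}$ is $U$-invariant, and $\gamma(S)\ge1-\delta$ by Markov's inequality. If $a\in S$, then $P_tu\le\zeta:=\sqrt\delta\,e^{R^2/(4t)}$ on the ball of radius $R$ about $a$. Integrating along segments gives
\[
|H(a)-H(b)|\le|a-b|+R\zeta\qquad(a\in S)
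\]
when $|a-b|\le R$. For $|a-b|>R$ this inequality is trivial. Hence
\[
h(b):=\min\Bigl\{R,\ \inf_{a\in S}\bigl(H(a)+|a-b|\bigr)\Bigr\}
\]
is a $U$-invariant $1$-Lipschitz function with values in $[0,R]$, and $|h-H|\le R\zeta$ on $S$. Thus $\|G-h\|_2\le2\sqrt t+R\zeta+R\sqrt\delta$. Choose first $t$ and then $\delta$ small enough.
\end{proof}

\subsection{Stability of spheres and projective spaces}
We apply Lemma \ref{proj} to a random map from a Gaussian space of fixed dimension into $Y_n$. The map is adapted from the Gaussian dimension reduction of Ghazi, Kamath and Raghavendra \cite{GKR}.

\begin{proof}[Proof of Theorem \ref{app}]
Stability is unaffected by scaling all metrics by a common factor, so we assume $\lambda=1$. Let $n\ge k\ge3$. The space $Z_k:=(\K^k,\gamma)/U$ belongs to the limit of $\{Y_n\}$. Let $\psi\colon\K^k\to Z_k$ be the quotient map. Then $\psi^*\Lip_1(Z_k)$ is the set of $U$-invariant $1$-Lipschitz functions.

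Define $\pi\colon\K^{n+1}\setminus\{0\}\to Y_n$ by $\pi(y):=[r_ny/|y|]$. It sends the standard Gaussian measure to $m_{Y_n}$. Let $M$ be an $(n+1)\times k$ matrix over $\K$ all of whose real components are independent standard Gaussian variables. Almost surely $M$ is injective, and we put $\varphi_M(a):=\pi(Ma)$ for $a\ne0$.

Fix $L,R,\eps$. For a nonempty Borel set $A\subset Y_n$, let $g_{A,M}$ and $\sigma_M(A)$ be the objects of Lemma \ref{proj} for $(\Xi,\nu)=(\K^k\setminus\{0\},\gamma)$ and the maps $\varphi_M,\psi$. We estimate the two terms of
\[
\Delta_M(A):=\bigl|\gamma(\varphi_M^{-1}(A))-m_{Y_n}(A)\bigr|+4\eps^{-2}\sigma_M(A)^2.
\]

\begin{claim}\label{mass}
We have $\E\,|\gamma(\varphi_M^{-1}(A))-m_{Y_n}(A)|\le k^{-1/4}$.
\end{claim}

\begin{proof}
Put $f:=1_A\circ\pi-m_{Y_n}(A)$. It has Gaussian mean zero, and $|f|\le1$. The second moment of the quantity in question is $\E[f(Mv)f(Mv')]$, where $v,v'$ are uniform unit vectors in $\K^k$, independent of each other and of $M$.

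Fix $v,v'$, and write $v^*v'=c\tau$ with $c\in[0,1]$, $\tau\in\K$ and $|\tau|=1$. The pair $(Mv,Mv')$ has the law of $(y,\,c\,y\tau+\sqrt{1-c^2}\,y')$, where $y,y'$ are independent standard Gaussian vectors. Right multiplication by $\tau$ preserves the Gaussian measure, and $P_t$ has norm $e^{-t}$ on the functions of mean zero in $L^2$. So the expectation over $M$ is at most $c$. Finally $\E c\le(\E c^2)^{1/2}=k^{-1/2}$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{claim}\label{grad}
As $n,k\to\infty$ with $n\ge k$, we have $\sup_A\E\,\sigma_M(A)^2\to0$.
\end{claim}

\begin{proof}
Put $g:=\min\{d_{Y_n}(\pi(\cdot),A),R\}$, so that $g_{A,M}(a)=g(Ma)$. The function $g$ is locally Lipschitz, and is invariant under $U$ and under positive scalars. At each point $y$ of differentiability, $|\nabla g(y)|\le r_n/|y|$ and $\nabla g(y)$ is orthogonal to $y\K$. For injective $M$, the function $g_{A,M}$ is bounded, $U$-invariant, homogeneous of degree $0$, and Lipschitz on the unit sphere. Its gradient is $O(1/|a|)$, so it belongs to $W^{1,2}(\gamma)$ because $k\ge3$.

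Fix $a\ne0$. Almost surely $g$ is differentiable at $y:=Ma$, and then $\nabla g_{A,M}(a)=M^*\nabla g(y)$. This vector is orthogonal to $a\K$. The restriction of $M$ to $(a\K)^\perp$ is a standard Gaussian matrix independent of $y$. So, given $y$, the vector $M^*\nabla g(y)$ is $|\nabla g(y)|$ times a standard Gaussian vector in a real space of dimension $d(k-1)$.

Now let $a$ have law $\gamma$, independently of $M$. It follows that $|\nabla g_{A,M}(a)|$ is stochastically dominated by
\[
V:=\frac{r_n}{\chi_{d(n+1)}}\cdot\frac{\chi_{d(k-1)}}{\chi_{dk}},
\]
where the three variables are independent and $\chi_j$ is the norm of a standard Gaussian vector in $\R^j$. As $n,k\to\infty$, we have $V\to1$ in probability and
\[
\E V^2=\frac{r_n^2}{d(n+1)-2}\cdot\frac{d(k-1)}{dk-2}\to1.
\]
Hence $\E(V-1)^2\to0$. Moreover $\E\|(|\nabla g_{A,M}|-1)_+\|_2^2\le\E(V-1)^2$ for every $A$.

Given $\theta>0$, take $\delta$ from Lemma \ref{gauss}. Since $\sigma_M(A)\le R$ always, Markov's inequality gives
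\[
\E\,\sigma_M(A)^2\le\theta^2+R^2\delta^{-2}\,\E(V-1)^2.
\]
This proves the claim.
\end{proof}

By Claims \ref{mass} and \ref{grad}, we can fix $k$ such that $\sup_A\E\,\Delta_M(A)<\eps/L$ for all large $n$. For such $n$ and any $L$-family in $Y_n$, there is then an injective $M$ with
\[
\sum_{\alpha=1}^L\sum_{\omega\in\Omega_\alpha}\mu_\alpha(\omega)\,\Delta_M(A_\omega)<\eps.
\]
For this $M$, the sets $B(A_\omega)$ of Lemma \ref{proj} have measure at least $m_{Y_n}(A_\omega)-\Delta_M(A_\omega)$, and so form an $(R,\eps)$-copy in $Z_k$. Thus $\{Y_n\}$ is stable.

Finally, let $F_n$ and $F$ be the $l_{p_n}$-norm and the $l_p$-norm in $N=l+1$ variables. Conditions (a) and (b) hold. Condition (c$_J$) holds for $J=\{1,\dots,N\}$, since $\overline F(t)=\infty$ as soon as one coordinate of $t$ is infinite. The convergence of the products now follows from Theorem \ref{general}.
\end{proof}

\end{document}
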